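\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{convention}{Convention}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Spec}{\operatorname{Spec}}
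\newcommand{\sing}{\operatorname{Sing}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Nash blowups and reductive group actions]{Normalized Nash blowups of varieties with a reductive group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that iterated normalized Nash blowups resolve every spherical variety of rank at most two, in any dimension and any characteristic. For a torus, this is the known theorem on normal toric surfaces. More generally, the process resolves every normal variety with an action of a connected reductive group whose complexity and rank add up to at most two, where in prime characteristic we require the complexity to be at most one. In particular, it resolves all normal threefolds on which $\SL_2$ acts with an orbit of dimension at least two.
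\end{abstract}

\maketitle

\section*{Introduction}

The Nash blowup of a variety is the closure of the graph of its Gauss map. A classical question asks for which normal varieties one reaches a smooth model by alternating Nash blowups and normalizations \cite{No,GS,Hi,Sp}. In characteristic zero, G.~Gonz\'alez-Sprinberg answered it affirmatively for toric surfaces \cite{GS}, and M.~Spivakovsky for all surfaces \cite{Sp}. The question is also meaningful in prime characteristic \cite{DN}, where D.~Duarte, J.~Jeffries, and L.~N\'u\~nez-Betancourt settled the case of toric surfaces \cite[Theorem 2.5]{DJN}.

These theorems do not extend to all toric varieties. F.~Castillo, D.~Duarte, M.~Leyton-\'Alvarez, and A.~Liendo found toric counterexamples in every dimension at least four and every characteristic \cite{CDLL1}. There are positive results in higher dimension for certain families that are resolved in one step, such as $2$-generic determinantal varieties \cite{DDR} and cones over a class of smooth lattice polytopes \cite{CDLL2}. For toric threefolds there is extensive computational evidence \cite{CDLL3}.

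In this paper we extend the theorem on toric surfaces to varieties of arbitrary dimension, by replacing the torus with a connected reductive group $G$. Let $B\subseteq G$ be a Borel subgroup and $X$ a $G$-variety. The \emph{complexity} $c(X)$ is the codimension of a general $B$-orbit. The \emph{rank} $r(X)$ is the rank of the lattice of weights of the rational $B$-eigenfunctions on $X$. The sum $c(X)+r(X)$ is the codimension of a general orbit of the unipotent radical of $B$, so it equals $\dim X$ when $G$ is a torus. Our main result shows that it is enough to bound this sum instead of the dimension.

\begin{theoremx}[Theorem \ref{main}]\label{A}
Let $X$ be a normal $G$-variety over an algebraically closed field of characteristic $p\geq0$, with $c(X)+r(X)\leq2$. If $p>0$, assume that $c(X)\leq1$. Then finitely many normalized Nash blowups resolve the singularities of $X$.
\end{theoremx}

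A normal $G$-variety of complexity zero is called \emph{spherical}. Normal toric surfaces are the spherical varieties of rank two for a torus.

\begin{theoremx}[Corollaries \ref{spherical} and \ref{sl2}]\label{B}
In every characteristic, iterated normalized Nash blowups resolve
\begin{enumerate}
\item all spherical varieties of rank at most two;
\item all normal threefolds with an action of $\SL_2$ that has an orbit of dimension at least two.
\end{enumerate}
In characteristic zero, \emph{(2)} holds for every nontrivial action of $\SL_2$.
\end{theoremx}

The first class contains toric varieties of every dimension, for instance all cyclic quotient singularities with at most two distinct weights (Example \ref{toric}). By the counterexamples of \cite{CDLL1}, statement (1) fails in every rank at least four. We do not settle rank three, which includes toric threefolds, and our proof gives no bound on the number of steps.

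The proof in \cite{DJN} compares the Newton polygons of logarithmic Jacobian ideals in different characteristics. Our argument does not compute the Nash blowup of $X$. We suppose that the process has an infinite branch of invariant singular points, and we attach to it a decreasing sequence of plane cones, using the theory of Luna--Vust and Knop \cite{LV,Kn1,Kn2}. No divisorial valuation can follow such a branch, and this forces the cones to shrink to a ray. We deduce that the branch eventually consists of toric singularities of two explicit kinds. If the ray is irrational, they are toric surface singularities up to a smooth factor, and we apply \cite{GS,DJN}. If the ray is rational, they can have any codimension, and we exhibit a regular local ring that contains the whole branch, which prevents the cones from shrinking.

\begin{convention}
We work over an algebraically closed field $\K$ of characteristic $p\geq0$. Varieties are irreducible and separated, and points need not be closed. We write $F$ for the function field of $X$ and $d$ for its dimension. Differentials are taken over $\K$. Positive rational multiples of divisorial valuations are also called divisorial.
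\end{convention}

\section{Nash blowups along a divisorial valuation}

No group action is involved in this section.

\begin{definition}
Let $X$ be a normal variety. Over the smooth locus, $\Omega_X$ defines a section of the Grassmannian of its locally free quotients of rank $d$. The closure of this section is the \emph{Nash blowup} of $X$. We put $X_0=X$ and denote by $X_{n+1}$ the normalization of the Nash blowup of $X_n$.
\end{definition}

For rings $R\subseteq S\subseteq F$, let $S\cdot dR$ be the $S$-submodule of $\Omega_F$ generated by the differentials of the elements of $R$. We use two standard consequences of the definition.
\begin{enumerate}
\item[(N1)] Let $R$ be a local ring of $X$, and let $S\subseteq F$ be a normal local ring dominating $R$. Then $S$ dominates a local ring of $X_1$ if and only if $S\cdot dR$ is free.
\item[(N2)] If $W\to X$ is smooth, then $W_n=W\times_XX_n$. In particular, $X_n\to X$ is an isomorphism over the smooth locus, and an action of $G$ on $X$ lifts to $X_n$.
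\end{enumerate}

In characteristic zero, the main result of this section goes back to H.~Hironaka \cite{Hi} and is the starting point of \cite{Sp}. We include a proof that works in every characteristic. The use of normality to control $p$-th powers is in the spirit of \cite{DN}.

\begin{lemma}\label{taylor}
Let $R$ be a local ring of a normal variety $X$, and let $S\subseteq F$ be a normal local ring dominating $R$, not necessarily Noetherian. Let $x_1,\ldots,x_d\in R$ be such that $dx_1,\ldots,dx_d$ is a basis of $\Omega_F$. If $S$ is stable under the derivations $\partial_i=\partial/\partial x_i$, then $R$ is regular.
\end{lemma}
\begin{proof}
The extension $F/\K(x_1,\ldots,x_d)$ is finite and separable. By Hensel's lemma there is a unique $\K$-algebra homomorphism $\Phi:F\to F[[T_1,\ldots,T_d]]$ such that $\Phi(x_i)=x_i+T_i$ and $\Phi(f)$ has constant term $f$.

We claim that $\Phi(S)\subseteq S[[T]]$. For $p=0$ this follows from Taylor's formula. Suppose that $p>0$. Write $f\in S$ as $\sum g_a^px^a$, with $g_a\in F$ and $a\in\{0,\ldots,p-1\}^d$. If $|a|$ is maximal among the indices with $g_a\neq0$, then $\partial^af=a!\,g_a^p$. Hence $g_a^p\in S$, and $g_a\in S$ by normality. Subtracting this term and repeating, we get $S=S^p[x_1,\ldots,x_d]$. Therefore $S=S^q[x_1,\ldots,x_d]$ for every power $q$ of $p$. Since $\Phi(g^q)\equiv g^q$ modulo $(T_1^q,\ldots,T_d^q)$, all coefficients of $\Phi(f)$ of degree less than $q$ lie in $S$. The claim follows.

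Let $\kappa$ be the residue field of $S$. Reducing coefficients gives a local homomorphism $R\to\kappa[[T]]$. It extends to a local $\kappa$-algebra homomorphism $\widetilde R\to\kappa[[T]]$, where $\widetilde R$ is the local ring of $X\times_\K\Spec\kappa$ at the $\kappa$-rational point defined by $R\to\kappa$. The ring $\widetilde R$ is normal and excellent of dimension $d$, so its completion is a domain of dimension $d$. This completion surjects onto $\kappa[[T]]$, because $x_i-\bar x_i$ maps to $T_i$, where $\bar x_i\in\kappa$ is the residue of $x_i$. Comparing dimensions, the surjection is an isomorphism. Thus $\widetilde R$ is regular, and so is $R$ by faithful flatness.
\end{proof}

\begin{proposition}\label{divisorial}
Let $v$ be a divisorial valuation with a center on a normal variety $X$. Then $X_n$ is regular at the center of $v$ for all $n\gg0$.
\end{proposition}
\begin{proof}
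Let $\OO_v$ be the valuation ring, and let $R_n$ be the local ring of $X_n$ at the center of $v$. The modules $\OO_v\cdot dR_n$ form an increasing sequence in the finitely generated module $\OO_v\cdot d\OO_v$. Hence they are constant for $n\geq m$, for some $m$. By Nakayama's lemma, their common value has a basis $dx_1,\ldots,dx_d$ with $x_i\in R_m$.

Let $n\geq m$. By (N1), the module $R_{n+1}\cdot dR_n$ is free. The determinant of $dx_1,\ldots,dx_d$ with respect to one of its bases lies in $R_{n+1}$ and is a unit of $\OO_v$, so it is a unit of $R_{n+1}$. Thus the $dx_i$ form a basis of $R_{n+1}\cdot dR_n$, and $\partial_iR_n\subseteq R_{n+1}$. Lemma \ref{taylor}, applied to $S=\bigcup_nR_n$, shows that $R_m$ is regular. By (N2), $R_n=R_m$ for $n\geq m$.
\end{proof}

\section{Invariant valuations and cones}

From now on $X$ is a normal $G$-variety. Let $F^B$ be the field of $B$-invariant functions, which has transcendence degree $c=c(X)$. Let $E\subseteq F^\times$ be the group of $B$-eigenfunctions. Taking weights identifies $E/(F^B)^\times$ with a lattice of rank $r=r(X)$.

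\begin{definition}
A \emph{$G$-model} is a normal $G$-variety whose function field is equivariantly identified with $F$. A \emph{$G$-germ} is the local ring $\OO_{W,Y}$ of a $G$-model $W$ along a $G$-stable closed subvariety $Y\neq W$. A \emph{$G$-valuation} is a $G$-invariant divisorial valuation of $F$.
\end{definition}

Since $G$ and $B$ are connected, the irreducible components of a $G$-stable or $B$-stable closed set are again stable. The center of a $G$-valuation is $G$-stable. Conversely, every proper $G$-stable subvariety is the center of a $G$-valuation, given by an exceptional divisor of its normalized blowup.

The next lemma is part of the Luna--Vust theory \cite{LV,Kn1,Ti}. We recall its proof because we need it in arbitrary characteristic and without a dense orbit.

\begin{lemma}\label{support}
Let $R=\OO_{W,Y}$ be a $G$-germ with maximal ideal $\m$, and let $v$ be a $G$-valuation.
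\begin{enumerate}
\item The set $\m\cap E$ is nonempty.
\item The valuation $v$ dominates $R$ if and only if $v\geq0$ on $R\cap E$ and $v>0$ on $\m\cap E$.
\item If $D\supseteq Y$ is a $B$-stable prime divisor, then $\ord_D(f)>0$ for some $f\in R\cap E$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Sumihiro's theorem \cite{Su}, a $G$-stable open subset of $W$ meeting $Y$ embeds equivariantly in the projective space of a $G$-module. We replace $W$ and $Y$ by the corresponding closures, and we work in the homogeneous coordinate ring $H$ of $W$.

Let $Z'\not\subseteq Z$ be $G$-stable closed subsets of $W$, where $Z$ may be empty. We claim that some homogeneous $B$-eigenvector of positive degree vanishes on $Z$ but not on $Z'$. Let $I,I'\subseteq H_{>0}$ be the ideals of $Z,Z'$. The nonzero $G$-module $I/(I\cap I')$ contains a homogeneous $B$-eigenvector. Every $B$-eigenfunction on a closed $G$-stable subset of an affine $G$-variety has a power that extends to a regular $B$-eigenfunction on the whole variety \cite{Kn1}. Applying this to $H\to H/(I\cap I')$ and taking a homogeneous component proves the claim.

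In the quotients below, we raise the eigenvectors to powers so that they have the same degree. Let $Z$ be the center of $v$. If $Y\not\subseteq Z$, take $h$ vanishing on $Z$ but not on $Y$, and $h'$ not vanishing on $Z$. Then $h'/h\in R\cap E$ has negative value. If $Y\subsetneq Z$, take $h$ vanishing on $Y$ but not on $Z$, and $h'$ not vanishing on $Y$. Then $h/h'\in\m\cap E$ has value zero. This proves the nontrivial implication of (2). The last construction with $Z=W$ proves (1). For (3), the ideal of $D$ contains a homogeneous $B$-eigenvector by the Lie--Kolchin theorem, and we divide it by an eigenvector that does not vanish on $Y$.
\end{proof}

We identify germs by means of the following observation.

\begin{lemma}\label{rigid}
Let $R$ and $R'$ be $G$-germs dominating a $G$-germ $R_0$, all three of the same dimension. If $R$ and $R'$ are dominated by the same $G$-valuations, then $R=R'$.
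\end{lemma}
\begin{proof}
Write $R=\OO_{W,\xi}$ and $R'=\OO_{W',\xi'}$, and let $\Delta\subseteq W\times W'$ be the closure of the graph of the birational map. The fiber of $\Delta\to W$ over $\xi$ is nonempty, since some valuation dominates both $R$ and $R'$. Let $\eta$ be any generic point of this fiber. Its closure is $G$-stable, so it is the center of a $G$-valuation. This valuation dominates $R$, hence $R'$, and so $\eta$ maps to $\xi'$. The residue field of $\eta$ is generated by those of $R$ and $R'$. By the assumption on dimensions, both are algebraic over the residue field of $R_0$. Thus the fiber has dimension zero, and Zariski's main theorem gives $\OO_{\Delta,\eta}=R$. Hence $R'\subseteq R$, and we conclude by symmetry.
\end{proof}

\begin{notation}\label{cones}
Assume that $c\leq1$. If $c=0$, put $\OO=\K$. If $c=1$, then $F^B$ is the function field of a smooth projective curve $C$, and we let $\OO$ be the local ring of a chosen closed point of $C$. In both cases
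\[
M=E/\OO^\times
\]
is a lattice of rank $c+r$. Put $N_\R=\operatorname{Hom}(M,\R)$. A $\Q$-valued valuation $v$ of $F$ that is nonnegative on $\OO$ defines a rational point $[v]\in N_\R$. For a $G$-germ $(R,\m)$ we set
\begin{align*}
\sigma(R)&=\{u\in N_\R\mid u\geq0\text{ on }R\cap E\},\\
\tau(R)&=\{u\in\sigma(R)\mid u>0\text{ on }\m\cap E\}.
\end{align*}
\end{notation}

Both sets are convex cones, $\sigma(R)$ is closed, $0\notin\tau(R)$, and $\tau(R)+\sigma(R)\subseteq\tau(R)$. In particular, $\tau(R)$ contains the interior of $\sigma(R)$ whenever it is nonempty. If $R'$ dominates $R$, then $\sigma(R')\subseteq\sigma(R)$ and $\tau(R')\subseteq\tau(R)$.

The following theorem of F.~Knop holds in every characteristic.

\begin{theorem}[{\cite{Kn2}, see also \cite[Chapter 4]{Ti}}]\label{knop}
There is a convex rational polyhedral cone $\VV\subseteq N_\R$ such that $v\mapsto[v]$ is a bijection from the set of $G$-valuations that are nonnegative on $\OO$ onto the set of nonzero rational points of $\VV$.
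\end{theorem}

We identify these two sets. By Lemma \ref{support}, a nonzero rational point of $\VV$ dominates $R$ if and only if it lies in $\tau(R)$. If $\OO\subseteq R$, then every $G$-valuation dominating $R$ is of this form.

\begin{lemma}\label{polyhedral}
Let $R=\OO_{W,Y}$ be a $G$-germ containing $\OO$. Only finitely many $B$-stable prime divisors $D$ contain $Y$. Their classes $[\ord_D]$ are nonzero and generate $\sigma(R)$, and $\tau(R)$ is the relative interior of $\sigma(R)$.
\end{lemma}
\begin{proof}
The classes are defined because $\OO\subseteq R$, and they are nonzero by Lemma \ref{support}(3). Fix finitely many elements of $E$ that generate $M$. Each $D$ appears in the divisor of one of them, which proves finiteness. The divisor of any $f\in E$ is $B$-stable. Since $R$ is normal, $f$ lies in $R$ if and only if $\ord_D(f)\geq0$ for all these $D$, and $f$ is a unit if and only if all these orders vanish. The remaining statements follow from duality of rational polyhedral cones.
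\end{proof}

\section{Monomial modifications of regular germs}

In this section we describe the singularities that eventually appear along an infinite branch.

\begin{definition}
A \emph{coordinate germ} is a regular $G$-germ $A$ together with a regular system of parameters $x,y_1,\ldots,y_e$, where $e\geq1$, such that the ideals $(x)$ and $\q=(y_1,\ldots,y_e)$ are $G$-stable.
\end{definition}

For nonzero $(a,b)\in\Q^2_{\geq0}$, let $\nu_{a,b}$ be the monomial valuation on $A$ with $\nu_{a,b}(x)=a$ and $\nu_{a,b}(y_j)=b$ for all $j$. It is divisorial, and its valuation ideals in $A$ are sums of ideals $x^i\q^j$. Hence it is a $G$-valuation. For fixed $f\in F^\times$, the function $(a,b)\mapsto\nu_{a,b}(f)$ is linear on each cone of a finite rational subdivision of $\R^2_{\geq0}$.

\begin{notation}
Let $\theta\subseteq\R^2_{\geq0}$ be a two-dimensional rational polyhedral cone, with dual cone $\check\theta$. If $e\geq2$, we require that $(0,1)\in\theta$. For $\beta\in\Z^e$ write $|\beta|=\sum\beta_j$, and put
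\[
\Gamma_\theta=\{(i,\beta)\in\Z\times\Z^e\mid (i,|\beta|)\in\check\theta,\text{ and }\beta\in\N^e\text{ if }e\geq2\}.
\]
We denote by $A_\theta$ the localization of $A[x^iy^\beta\mid(i,\beta)\in\Gamma_\theta]$ at the ideal generated by the monomials with $(i,\beta)\neq0$. For $s\in\Q_{\geq0}$, we write $A_s$ instead of $A_\theta$ when $\theta$ is generated by $(0,1)$ and $(1,s)$. The exponents allowed in $A_s$ are those with $\beta\in\N^e$ and $i+s|\beta|\geq0$.
\end{notation}

\begin{lemma}\label{monomial}
The ring $A_\theta$ is a $G$-germ that dominates $A$ and has the same dimension. It is a local ring of a variety that is smooth over the normal toric variety $\Spec\K[\Gamma_\theta]$. For a nonzero rational point $(a,b)\in\theta$, the valuation $\nu_{a,b}$ dominates $A_\theta$ if and only if $(a,b)$ is interior to $\theta$.
\end{lemma}
\begin{proof}
Write $A=\OO_{W,\xi}$. The residue field of $A$ is separable over $\K$, so $(x,y_1,\ldots,y_e)$ defines a smooth morphism from a neighborhood of $\xi$ to $\K^{1+e}$. Consider its base change along the birational morphism $\Spec\K[\Gamma_\theta]\to\K^{1+e}$. Then $A_\theta$ is the local ring at the point lying over $\xi$ and over the torus-fixed point. In particular, it is normal and has the same residue field, hence the same dimension, as $A$. The last assertion follows by evaluating $\nu_{a,b}$ on the monomials of $\Gamma_\theta$.

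The variety $\Spec\K[\Gamma_\theta]$ is a chart of the normalized blowup of the ideal $\prod\big((x^b)+(y_1,\ldots,y_e)^a\big)$. Here the product runs over the primitive generators $(a,b)$ of the edges of $\theta$ such that $a,b>0$. Hence $A_\theta$ is a local ring on the normalized blowup of a $G$-stable ideal sheaf on $W$. It is a $G$-germ because it is dominated by a $G$-valuation.
\end{proof}

The next lemma is the only explicit computation with differentials that we need.

\begin{lemma}\label{barrier}
Let $s\in\Q_{\geq0}$ and $k=\lceil s\rceil$. Then $A_k$ is regular, it dominates $A_s$, and the module $A_k\cdot dA_s$ is free.
\end{lemma}
\begin{proof}
For $l\in\N$, the ring $A_l$ is a coordinate germ with parameters $x$ and $y_j/x^l$, and $A_s=(A_l)_{s-l}$ for $s\geq l$. This settles the case where $s$ is an integer, and reduces the general case to $0<s<1$ and $k=1$. Domination is clear from the definitions.

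Complete $dx,dy_1,\ldots,dy_e$ to a basis of $\Omega_A$, and let $L=A_1\cdot dA$ be the free $A_1$-module with this basis. Let $\mu=x^iy^\beta$ with $i+s|\beta|\geq0$. If $\beta=0$, then $\mu\in A$. Otherwise $i>-|\beta|$, that is, $i+|\beta|\geq1$. Then $\mu/x\in A_1$, and $\mu/y_j\in A_1$ whenever $\beta_j>0$. In both cases $d\mu\in L$. By the Leibniz rule, $dA_s\subseteq L$. Hence $A_1\cdot dA_s=L$.
\end{proof}

Coordinate germs can be produced by a version of N\'eron's smoothening process \cite[Chapter 3]{BLR}.

\begin{lemma}\label{neron}
Let $R$ be a $G$-germ and $\p\neq0$ a $G$-stable prime ideal such that $\dim R/\p=1$ and $R_\p$ is regular. Then $R$ is dominated by a coordinate germ $A$ of the same dimension such that $\q\cap R=\p$.
\end{lemma}
\begin{proof}
We repeatedly blow up the maximal ideal and localize at a point of the strict transform of $\Spec R/\p$ lying over the closed point. At each step there are finitely many such points, so their closures are $G$-stable. The rings obtained are local rings of $G$-varieties, possibly not normal. Neither the dimension nor the localization $R_\p$ changes. Since $R/\p$ has finite normalization, after finitely many steps we may assume that it is a discrete valuation ring.

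Let $x\in R$ lift a uniformizer, so that the maximal ideal of $R$ is $(x)+\p$. After $i$ further steps we obtain the localization $R^{(i)}$ of $R[\p/x^i]$ at $(x,\p/x^i)$, and the strict transform $\p_i$ of $\p$ is generated by $\p/x^i$.

Let $e=\dim R_\p$ and let $\p^{(2)}$ be the second symbolic power. The $R/\p$-module $\p/\p^{(2)}$ is torsion-free of rank $e$, hence free. Lift a basis to $z_1,\ldots,z_e\in\p$. The torsion module $\p^{(2)}/\p^2$ is killed by some power $x^l$. For $i>l$, put $y_j=z_j/x^i$. Then
\[
\p_i\subseteq(y_1,\ldots,y_e)+x^{i-l}\p_i^2.
\]
By Nakayama's lemma, $\p_i=(y_1,\ldots,y_e)$. Thus $A=R^{(i)}$, which has dimension $e+1$, is regular with parameters $x,y_1,\ldots,y_e$. Being normal, it is a $G$-germ. Finally, $\p_i$ is $G$-stable, and so is $(x)$, which defines the last exceptional divisor.
\end{proof}

\section{Resolution by iterated normalized Nash blowups}

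Until the proof of Theorem \ref{main}, we assume that $c\leq1$, that $c+r\leq2$, and that $X_n$ is singular for every $n$. We first choose a branch and a ring $\OO$ adapted to it.

When $c=1$ we use the following remark. If a $G$-germ $R$ contains a nonconstant $t\in F^B$, then it contains the integral closure of $\K[t]$ in $F^B$, and hence a localization of this ring at a prime ideal. Therefore
\begin{equation}\label{curve}
R\cap F^B\text{ is }\K,\text{ or }F^B,\text{ or the local ring of a closed point of }C.
\end{equation}

\begin{lemma}\label{branch}
There are nonregular $G$-germs $R_n=\OO_{X_n,Y_n}$, each dominating the previous one, and a choice of $\OO$ such that $\VV\cap\tau(R_n)$ contains a rational point for every $n$.
\end{lemma}
\begin{proof}
If $c=0$, put $X_n'=X_n$. If $c=1$, write a nonconstant element of $F^B$ as $h/h'$, where $h,h'$ have the same degree in a homogeneous coordinate ring as in the proof of Lemma \ref{support}. The $G$-translates of $h$ and $h'$ span a finite-dimensional $G$-module $V$. Let $X_n'$ be the normalization of the closure of the graph of the equivariant rational map $X_n\dashrightarrow\PP(V^*)$.

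By (N2), the preimages of $\sing(X_n)$ in $X_n'$ form an inverse system. These sets are nonempty and compact Hausdorff in the constructible topology, so there is a compatible sequence of points $\eta_n$ in them. After replacing $\eta_n$ by the generic point of the closure of $G\cdot\overline{\{\eta_n\}}$, their local rings $R_n'$ are $G$-germs. Let $R_n$ be the local ring of the image of $\eta_n$ in $X_n$.

If $c=1$, the linear forms $h,h'$ on $\PP(V^*)$ do not both vanish at the image of $\eta_0$, since otherwise all their translates would. Hence $R_0'$ contains $h/h'$ or its inverse, and by \eqref{curve} we can choose $\OO\subseteq R_0'$. For either value of $c$, a $G$-valuation dominating $R'_n$ is then a rational point of $\VV\cap\tau(R_n)$.
\end{proof}

We write $\m_n$ for the maximal ideal of $R_n$, and we put $\sigma_n=\sigma(R_n)$ and $\tau_n=\tau(R_n)$. By Proposition \ref{divisorial}, no divisorial valuation dominates every $R_n$. Hence
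\begin{equation}\label{empty}
\VV\cap\bigcap_n\tau_n\text{ contains no rational point.}
\end{equation}

\begin{proposition}\label{ray}
We have $\dim N_\R=2$, and $\bigcap_n\sigma_n=\R_{\geq0}\rho$ for some nonzero $\rho\in\VV$. Moreover, $\OO\subseteq R_n$ for $n\gg0$.
\end{proposition}
\begin{proof}
The sets $\VV\cap\tau_n$ are nested nonempty convex cones that do not contain $0$. If $\dim N_\R\leq1$, they all equal one open ray, contradicting \eqref{empty}. So $\dim N_\R=2$. Put $\sigma_\infty=\bigcap_n\sigma_n$. By compactness of the unit circle, $\VV\cap\sigma_\infty$ contains a nonzero vector $\rho$.

Suppose that some $u\in\sigma_\infty$ is linearly independent of $\rho$. The open cone $\Sigma=\R_{>0}\rho+\R_{>0}u$ lies in the interior of every $\sigma_n$, hence in every $\tau_n$. Rational points are dense in $\VV$, so \eqref{empty} gives $\Sigma\cap\VV=\emptyset$. Thus $\rho$ is on the boundary of $\VV$, and after rescaling it is rational. Fix $n$ and take $w=a\rho+bu\in\VV\cap\tau_n$. We have $b\leq0$, since otherwise $w+\lambda\rho\in\Sigma\cap\VV$ for $\lambda\gg0$. Therefore
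\[
(a+\lambda)\rho=w+(\lambda\rho-bu)\in\tau_n+\sigma_n\subseteq\tau_n\qquad\text{for }\lambda\gg0.
\]
So $\rho\in\tau_n$ for all $n$, contradicting \eqref{empty}. We conclude that $\sigma_\infty\subseteq\R\rho$.

Suppose that $-\rho\in\sigma_\infty$. Since $0\notin\tau_n$, the nonempty set $\tau_n$ is disjoint from $\R\rho$, and $\sigma_n\neq N_\R$. Then each $\sigma_n$ is a half-plane bounded by $\R\rho$. These half-planes are nested, hence equal, which contradicts $\sigma_\infty\subseteq\R\rho$. This proves the first assertion.

For the second, we may assume that $c=r=1$. Suppose that $R_n\cap F^B=\K$ for all $n$. Then every element of $\m_n\cap E$ has nonzero weight. Fix $f\in\m_0\cap E$. The weight map $E\to E/(F^B)^\times\cong\Z$ defines a rational point $\omega\in N_\R$, and we choose its sign so that $\omega(f)>0$. If $g\in R_n\cap E$ had $\omega(g)<0$, then $f^{-\omega(g)}g^{\omega(f)}$ would be an element of $\m_n\cap E$ of weight zero. Hence $\omega\in\tau_n$ for all $n$. In particular $\omega\in\R_{\geq0}\rho\subseteq\VV$, contradicting \eqref{empty}.

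By \eqref{curve}, for $n\gg0$ the ring $R_n\cap F^B$ is either $F^B$ or the local ring $\OO'$ of a closed point of $C$. In the latter case, a $G$-valuation in $\VV\cap\tau_n$ dominates $\OO'$ and is nonnegative on $\OO$, so $\OO'=\OO$.
\end{proof}

By compactness, every open cone containing $\rho$ contains $\sigma_n\setminus\{0\}$ for $n\gg0$. We now show that this makes the germs $R_n$ monomial.

\begin{proposition}\label{structure}
There is a coordinate germ $A$ for which one of the following holds.
\begin{enumerate}
\item We have $e=1$, and $R_n=A_{\theta_n}$ for $n\gg0$ and suitable cones $\theta_n$.
\item We have $R_n=A_{s_n}$ for $n\gg0$, where the rational numbers $s_n$ tend to infinity.
\end{enumerate}
\end{proposition}
\begin{proof}
We may discard finitely many terms of the sequence and renumber. Thus we assume that $\OO\subseteq R_0$, that $\sigma_0$ is strongly convex, and that the nonincreasing sequence $\dim R_n$ is constant. By Lemma \ref{polyhedral}, each $\sigma_n$ is rational polyhedral with relative interior $\tau_n$. It is two-dimensional, since otherwise the sequence $\tau_n$ would be eventually constant, contradicting \eqref{empty}.

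A \emph{color} of $R_n$ is a $B$-stable prime divisor of $X_n$ that contains $Y_n$ and is not $G$-stable. Exceptional divisors of $X_{n+1}\to X_n$ are $G$-stable, so every color of $R_{n+1}$ is the strict transform of a color of $R_n$. These finite sets therefore stabilize. We may thus assume that the class of every color of $R_0$ lies in all the $\sigma_n$, that is, in $\R_{>0}\rho$.

If the ray $\R_{>0}\rho$ is rational, we take $\rho$ to be a rational point. It is then a $G$-valuation. It is nonnegative on every $R_n$: by the proof of Lemma \ref{support}, a $G$-valuation whose center does not contain $Y_n$ is negative on some element of $R_n\cap E$. In this case, by \eqref{empty} and Proposition \ref{divisorial}, we may also assume that $\rho\notin\tau_0$ and that $R_0$ is regular at the center $\p$ of $\rho$.

Choose $f_1,f_2\in\m_0\cap E$ whose classes span the two edges of $\check\sigma_0$. We claim that
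\begin{equation}\label{primary}
\m_0\text{ is the only $G$-stable prime ideal of $R_0$ containing $f_1$ and $f_2$.}
\end{equation}
Indeed, a $G$-valuation centered at such a prime lies in $\sigma_0$ and is positive on $f_1$ and $f_2$. It therefore lies in $\tau_0$ and dominates $R_0$.

We now construct a coordinate germ $A$ dominating $R_0$, with $\dim A=\dim R_0$, such that the map $\ell(a,b)=[\nu_{a,b}]$ has the following property.
\begin{enumerate}
\item[(P)] For $n\gg0$ there is a two-dimensional rational cone $\theta_n\subseteq\R^2_{\geq0}$ that $\ell$ maps linearly and bijectively onto $\sigma_n$.
\end{enumerate}

\smallskip
\emph{Case 1: the ray is irrational.} Then $R_0$ has no colors. The minimal primes of $(f_1)$ and $(f_2)$ are $B$-stable of height one, so they are $G$-stable. The minimal primes of $(f_1,f_2)$ are then $G$-stable as well. By \eqref{primary}, this ideal is $\m_0$-primary. As $R_0$ is normal and not regular, $\dim R_0=2$.

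By Lipman's theorem \cite{Li}, $\Spec R_0$ is resolved by finitely many normalized blowups of singular points. By further blowing up the points where it fails to have simple normal crossings, we make the reduced total transform of $\{f_1f_2=0\}$ a simple normal crossings divisor $D$. At each step the centers form a finite $G$-stable set. Blowing up their closures, we realize this resolution on a $G$-model, and the components of $D$ are $G$-stable.

Let $v$ be a rational point of $\VV\cap\tau_0$. Its center on the resolution lies on $D$, and there $f_1$ and $f_2$ are units times monomials in local equations of the components of $D$. Note that $[v]$ is determined by $v(f_1)$ and $v(f_2)$. If the center lies on a single component, then $[v]$ is a positive multiple of the class of that component. Otherwise the center is one of the finitely many crossing points. The local ring at such a point is a coordinate germ with $e=1$ for which $\ell$ is linear, and $[v]=\ell(v(x),v(y_1))$.

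Hence the rational points of $\VV\cap\tau_0$ lie in a finite union of rational rays and cones $\ell(\R^2_{\geq0})$. Being irrational, $\rho$ is interior to both $\VV$ and $\sigma_0$, so it belongs to this closed union. It lies on no rational ray. Therefore, for one crossing point, $\ell$ is an isomorphism and $\rho$ is interior to $\ell(\R^2_{\geq0})$. The local ring $A$ of this point satisfies (P).

\smallskip
\emph{Case 2: the ray is rational.} Then $\rho$ spans an edge of every $\sigma_n$. Say $\rho(f_1)=0<\rho(f_2)$, so that $f_1\notin\p$ and $f_2\in\p$. The function $f_1$ has order zero along all colors of $R_0$. Hence the minimal primes of $(f_1)$, and those of $\p+(f_1)$, are $G$-stable. By \eqref{primary}, the ideal $\p+(f_1)$ is $\m_0$-primary, and so $\dim R_0/\p=1$.

Let $A$ be given by Lemma \ref{neron}. The $G$-valuation $\nu_{0,1}$ has center $\p$ in $R_0$. It thus lies in $\sigma_0$ and vanishes on $f_1$, so $\ell(0,1)\in\R_{>0}\rho$. For $a,b>0$, the valuation $\nu_{a,b}$ dominates $R_0$, so $\ell(a,b)$ is interior to $\sigma_0$. For $s\gg0$, the map $\ell$ is linear on the cone generated by $(0,1)$ and $(1,s)$. It maps this cone bijectively onto a two-dimensional subcone of $\sigma_0$ with edge $\R_{\geq0}\rho$, and this subcone contains $\sigma_n$ for $n\gg0$. Thus (P) holds, with $\theta_n$ generated by $(0,1)$ and some $(1,s_n)$. By Proposition \ref{ray}, $s_n\to\infty$.

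\smallskip
It remains to show, in both cases, that $R_n=A_{\theta_n}$ for $n\gg0$. By (P), we have $\sigma_n\subseteq\VV$, so the $G$-valuations dominating $R_n$ are the rational interior points of $\sigma_n$. Those dominating $A_{\theta_n}$ are the rational points of $\VV\cap\tau(A_{\theta_n})$. By Lemma \ref{monomial}, this convex set contains all rational interior points of $\sigma_n$, and none of its rational boundary points. It cannot contain a rational point outside $\sigma_n$, since a segment from such a point to a rational interior point meets the boundary at a rational point. So the two germs are dominated by the same $G$-valuations, and Lemma \ref{rigid} gives $R_n=A_{\theta_n}$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a normal $G$-variety with $c(X)+r(X)\leq2$. If $p>0$, assume that $c(X)\leq1$. Then $X_n$ is smooth for $n\gg0$.
\end{theorem}
\begin{proof}
First let $c\leq1$, and suppose that every $X_n$ is singular. We rule out both alternatives of Proposition \ref{structure}.

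In the first one, Lemma \ref{monomial} shows that for some $n$ a neighborhood of the generic point of $Y_n$ in $X_n$ is smooth over a normal toric surface. Such a surface is resolved by finitely many normalized Nash blowups, by \cite{GS} for $p=0$ and by \cite[Theorem 2.5]{DJN} for $p>0$. By (N2), some $R_m$ is regular, a contradiction.

Consider the second alternative. The discrete valuation ring $A/\q$ is contained in the residue field of $A_\q$. Let $S\subseteq A_\q$ be its preimage. This local ring dominates $A$, and its maximal ideal contains every $x^iy^\beta$ with $i\in\Z$ and $\beta\in\N^e\setminus\{0\}$. Hence $S$ dominates $A_s$ for all $s$.

Let $n\gg0$ and $k=\lceil s_n\rceil$. By Lemma \ref{barrier} and (N1), $A_k$ dominates a local ring $R'$ of $X_{n+1}$. Then $S$ dominates both $R'$ and $R_{n+1}=A_{s_{n+1}}$. Since $X_{n+1}$ is separated, $R'=R_{n+1}$. Thus $A_{s_{n+1}}\subseteq A_k$. Writing $s_{n+1}=b/a$ with $a,b\in\N$, we get $y_1^a/x^b\in A_k$. Evaluating $\nu_{1,k}$ on this element gives $s_{n+1}\leq k$. So the sequence $\lceil s_n\rceil$ is eventually nonincreasing, which contradicts $s_n\to\infty$.

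Now let $p=0$, $c=2$, and $r=0$. We use the local structure theorem \cite{BLV}, \cite[Section 4]{Ti}: every $G$-orbit of $X$ meets an open subset that is stable under a parabolic subgroup $P\supseteq B$ and equivariantly isomorphic to $P_u\times Z$. Here $P_u$ is the unipotent radical of $P$, and $Z$ is an affine variety with an action of a Levi subgroup $L$ of $P$. The highest weight vectors of $L$ in $\K[Z]$ give $B$-eigenfunctions on $X$. Since $r=0$, they all have weight zero, so $L$ acts trivially on $Z$. Hence $\K(Z)=F^B$, and $Z$ is a normal surface. Finitely many translates of these open sets cover $X$. By Spivakovsky's theorem \cite{Sp}, which holds over $\K$ by the Lefschetz principle, each $Z$ is resolved by finitely many normalized Nash blowups. We conclude by (N2).
\end{proof}

\section{Spherical varieties and threefolds}

We end with some classes of varieties to which Theorem \ref{main} applies. The case $c=0$ reads as follows.

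\begin{corollary}\label{spherical}
In every characteristic, a spherical variety of rank at most two is resolved by finitely many normalized Nash blowups.
\end{corollary}

No separability assumption is made on the open orbit. The corollary applies, for example, to all normal $H\times H$-equivariant embeddings of a connected reductive group $H$ of rank two, such as $\GL_2$, $\SL_3$, $\operatorname{Sp}_4$, or $G_2$. It also applies to many toric varieties, once the torus is enlarged to a reductive group.

\begin{example}\label{toric}
Let $a_1,\ldots,a_k$ be positive integers, and let $\Lambda\subseteq\Z^k$ be a subgroup of rank at most two. Consider the normal toric variety $X=\Spec\K[\Gamma]$, where
\[
\Gamma=\{(\beta_1,\ldots,\beta_k)\in\N^{a_1}\times\cdots\times\N^{a_k}\mid(|\beta_1|,\ldots,|\beta_k|)\in\Lambda\}.
\]
The group $\GL_{a_1}\times\cdots\times\GL_{a_k}$ acts on $X$. Up to scalars, $\K[\Gamma]$ has exactly one $B$-eigenvector in each multidegree of $\Lambda\cap\N^k$, and its weight determines the multidegree. Every rational $B$-eigenfunction is a quotient of two of these. Hence $X$ is spherical of rank at most two, and iterated normalized Nash blowups resolve it.

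For $k=2$ we obtain, among others, all cyclic quotient singularities of type
\[
\frac1m(\underbrace{u,\ldots,u}_{a_1},\underbrace{v,\ldots,v}_{a_2}).
\]
When $p$ divides $m$, these are understood as quotients by the group scheme $\mu_m$. Normal toric surface singularities are the case $a_1=a_2=1$.
\end{example}

\begin{corollary}\label{sl2}
Let $X$ be a normal threefold with a nontrivial action of $\SL_2$. If $p>0$, assume that some orbit has dimension at least two. Then $X$ is resolved by finitely many normalized Nash blowups.
\end{corollary}
\begin{proof}
The conjugates of the unipotent radical of $B$ generate $\SL_2$, so this radical acts nontrivially and $c+r=2$. This is enough if $p=0$. Suppose that some point has a stabilizer of dimension at most one. Its reduced identity component is either trivial or contained in at most two Borel subgroups. Hence some Borel subgroup has an orbit of dimension two, and $c\leq1$. Theorem \ref{main} applies.
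\end{proof}

\begin{remark}
A normal toric variety of dimension $d$ has complexity zero and rank $d$ under its torus. By \cite{CDLL1}, Theorem \ref{main} and Corollary \ref{spherical} therefore become false, in every characteristic, if the bound two is replaced by four. We have not treated $c+r=3$, nor the case $(c,r)=(2,0)$ for $p>0$. When $G$ is trivial, these are the resolution problems for all normal threefolds and for all normal surfaces in prime characteristic, respectively.
\end{remark}

\begin{thebibliography}{CDLL3}

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron models}, Ergeb. Math. Grenzgeb. (3) 21, Springer, 1990.

\bibitem[BLV]{BLV} M. Brion, D. Luna, Th. Vust, \emph{Espaces homog\`enes sph\'eriques}, Invent. Math. 84 (1986), 617--632.

\bibitem[CDLL1]{CDLL1} F. Castillo, D. Duarte, M. Leyton-\'Alvarez, A. Liendo, \emph{Nash blowup fails to resolve singularities in dimensions four and higher}, Ann. of Math. (2026), arXiv:2409.19767.

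\bibitem[CDLL2]{CDLL2} F. Castillo, D. Duarte, M. Leyton-\'Alvarez, A. Liendo, \emph{Characteristic-free normalized Nash blowup of toric varieties}, arXiv:2501.09811.

\bibitem[CDLL3]{CDLL3} F. Castillo, D. Duarte, M. Leyton-\'Alvarez, A. Liendo, \emph{On a computational approach to the Nash blowup problem}, arXiv:2511.17862.

\bibitem[DDR]{DDR} T. M. Dalbelo, D. Duarte, M. A. S. Ruas, \emph{Nash blowups of 2-generic determinantal varieties in positive characteristic}, arXiv:2409.04688.

\bibitem[DJN]{DJN} D. Duarte, J. Jeffries, L. N\'u\~nez-Betancourt, \emph{Nash blowups of toric varieties in prime characteristic}, Collect. Math. 75 (2024), arXiv:2208.05599.

\bibitem[DN]{DN} D. Duarte, L. N\'u\~nez-Betancourt, \emph{Nash blowups in prime characteristic}, Rev. Mat. Iberoam. 38 (2022), arXiv:2001.10491.

\bibitem[GS]{GS} G. Gonz\'alez-Sprinberg, \emph{\'Eventails en dimension 2 et transform\'e de Nash}, Publications de l'E.N.S., Paris, 1977.

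\bibitem[Hi]{Hi} H. Hironaka, \emph{On Nash blowing-up}, Arithmetic and Geometry II, Progr. Math. 36, Birkh\"auser, 1983, 103--111.

\bibitem[Kn1]{Kn1} F. Knop, \emph{The Luna--Vust theory of spherical embeddings}, Proceedings of the Hyderabad Conference on Algebraic Groups, Manoj Prakashan, 1991, 225--249.

\bibitem[Kn2]{Kn2} F. Knop, \emph{\"Uber Bewertungen, welche unter einer reduktiven Gruppe invariant sind}, Math. Ann. 295 (1993), 333--363.

\bibitem[Li]{Li} J. Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. 107 (1978), 151--207.

\bibitem[LV]{LV} D. Luna, Th. Vust, \emph{Plongements d'espaces homog\`enes}, Comment. Math. Helv. 58 (1983), 186--245.

\bibitem[No]{No} A. Nobile, \emph{Some properties of the Nash blowing-up}, Pacific J. Math. 60 (1975), 297--305.

\bibitem[Sp]{Sp} M. Spivakovsky, \emph{Sandwiched singularities and desingularization of surfaces by normalized Nash transformations}, Ann. of Math. 131 (1990), 411--491.

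\bibitem[Su]{Su} H. Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. 14 (1974), 1--28.

\bibitem[Ti]{Ti} D. A. Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci. 138, Springer, 2011.

\end{thebibliography}

\end{document}
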